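\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15cm,22.5cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{say}[equation]{}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\Theta}
\newcommand{\Def}{\operatorname{Def}}
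\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\md}{\operatorname{md}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Calabi-Yau threefolds with obstructed singularities]{Smoothing Calabi-Yau threefolds with obstructed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

In this paper a Calabi-Yau threefold is a complex projective threefold $X$ with canonical singularities, $\omega_X\cong\O_X$ and $h^1(\O_X)=0$. Suppose its singularities are isolated. If $X$ is smoothable, then so is each germ $(X,P)$. The converse can fail even for a single node \cite{F1}, but $X$ then carries a Weil divisor which is not $\QQ$-Cartier. This leads to

\begin{question}\label{question}
Is a $\QQ$-factorial Calabi-Yau threefold with isolated singularities smoothable as soon as each of its singular points is?
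\end{question}

Gross \cite[Thm.~4.3]{Gr} showed that it is if $X$ has a crepant resolution and its singularities are \emph{good}, a notion recalled in \S\ref{sec5}. Namikawa \cite[Thm.~5]{Na} showed that it is if the spaces $\Def(X,P)$ are non-singular. Both are hypotheses on the local deformation spaces. From multiplicity six on, these spaces may be reducible or non-reduced, and they are rarely known.

We answer the question under a hypothesis which does not mention them. Let $S$ be a general hyperplane section of $(X,P)$ through $P$, and let
\[
\alpha(X,P)=\sup\{c \mid (X,cS)\text{ is log canonical at }P\}\in(0,1].
\]
This number can be read off from a resolution. It equals $1$ precisely when $S$ is a du Val, simple elliptic or cusp singularity.

\begin{theorem}[Theorem \ref{main}]
Let $X$ be a $\QQ$-factorial Calabi-Yau threefold with isolated singularities. Suppose that each singular point $P$ has $\alpha(X,P)>3/5$, or is unobstructed, or is good. Then $X$ is smoothable if and only if each of its singular points is smoothable.
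\end{theorem}

This contains the two theorems just quoted. In the first case, which is the new one, the multiplicity is arbitrary, no crepant resolution need exist, and $\Def(X,P)$ may have components which contain no smoothing; see Example \ref{example}.

A dimension count reduces the theorem to a local statement, and the proof of that statement takes up most of the paper.

\begin{theorem}[Theorem \ref{local}]
Let $(X,P)$ be an isolated rational Gorenstein threefold singularity with $\alpha(X,P)>3/5$. Then the Milnor fibre $M$ of every smoothing of $(X,P)$ has $b_3(M)>0$.
\end{theorem}

The dimension matters here. The cone over a smooth hyperplane section of the Grassmannian $G(2,5)$ is rational and Gorenstein with $\alpha=1$, and its obvious smoothing has middle Betti number zero. The first step in the proof uses contact topology, and holds without any condition on $\alpha$:

\begin{theorem}[Theorem \ref{purity}]
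An isolated rational Gorenstein threefold singularity has no deformation over $(\CC^2,0)$ whose only singular fibre is the central one.
\end{theorem}

It follows that if $b_3(M)=0$, then the smoothing component contains an equisingular family of codimension one. In \S\ref{sec3} we deduce that a general linear function on a suitable Milnor fibre has at most four critical points. In \S\ref{sec4} we use the periods of its level surfaces to show that this is too few.

We do not answer Question \ref{question} in full. For arbitrary isolated smoothable singularities we prove that $X$ deforms to a threefold whose singular points, if there are any, have multiplicity at least six, have $\alpha\le 3/5$, and admit only smoothings with $b_3(M)=0$ (Remark \ref{left}). We know of no such singularity.

We end with some history. Smoothing theorems for Calabi-Yau threefolds were proved by Friedman \cite{F1} for nodes, by Namikawa and Steenbrink \cite{NS} for hypersurface singularities, and by Gross \cite{Gr} and Namikawa \cite{Na} as above. For complete intersection singularities in higher dimensions see \cite{FL,F3,Te}. Among recent work on other singularities, Imagi \cite[Cor.~1.10]{Im} treats the case in which every component of $\Def(X,P)$ is a smoothing component, and Wuebben \cite{Wu} gives a criterion for nodes and del Pezzo cones which does not assume $\QQ$-factoriality.

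Several of our tools are borrowed. The count in \S\ref{sec5} is that of \cite[\S4]{Gr}, combined with the stratification argument of \cite{NS,Na}. The principle that a small discriminant produces a subcritical Stein manifold is due to Biran and Jerby \cite{BJ} in the projective setting, and we exploit it through a theorem of McLean \cite{Mc}. Proposition \ref{gap} is modelled on Varchenko's bound for the codimension of the $\mu$-constant stratum \cite{Va}.

\section{Some Hodge theory}\label{sec1}

\begin{say}\label{setup}
Until \S\ref{sec5}, a \emph{singularity} $(X,P)$ is a small contractible Stein representative of an isolated rational Gorenstein singular point of dimension three. We write $U=X\setminus\{P\}$, $L$ for the link, and $\omega$ for a generator of $\omega_X$. The tangent space to $\Def(X,P)$ is
\[
T^1=H^1(U,\T_U)\cong H^1(U,\Omega^2_U)
\]
by \cite{Sc}, the second isomorphism being contraction with $\omega$.

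The singular points of a small deformation $X_w$ of $X$ are again singularities in this sense. If $\alpha(X,P)>3/5$, they too have $\alpha>3/5$. Indeed, if $S=\{\ell=0\}$, then by inversion of adjunction the pairs $(X_w,\frac35\{\ell=z\})$ are klt for all small $(w,z)$.
\end{say}

\begin{say}\label{K}
Let $(\tilde X,E)\to(X,P)$ be a resolution which is an isomorphism over $U$, with $E$ a simple normal crossings divisor. We collect some known facts, for which compare \cite{NS,FL}.

The group $H^q(\tilde X,\Omega^p(\log E)(-E))$ vanishes for $p+q>3$ by \cite{S3}. It vanishes for $p=0$, $q>0$ since rational singularities are Du Bois. The complex $\Omega^\bullet(\log E)(-E)$ computes $H^*(\tilde X,E)=0$. Its spectral sequence therefore shows that $H^2(\Omega^1(\log E)(-E))=0$, and that
\begin{equation}\label{dsurj}
d:H^1(\Omega^1(\log E)(-E))\to K:=H^1(\Omega^2(\log E)(-E))
\end{equation}
is surjective.

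Since $H^2(L,\CC)$ is spanned by classes of divisors, it has type $(1,1)$, and dually $H^3(L,\CC)$ has type $(2,2)$. As $H^q(\Omega^p(\log E)|_E)=\Gr_F^pH^{p+q}(L)$, we obtain an exact sequence
\begin{equation}\label{link}
0\to K\to H^1(\Omega^2(\log E))\to H^3(L,\CC)\to0.
\end{equation}
The middle term injects into $T^1$, because $H^1_E(\Omega^2(\log E))$ is dual to the zero group $H^2(\Omega^1(\log E)(-E))$. So $K$ is a subspace of $T^1$. It does not depend on the resolution, and
\begin{equation}\label{quot}
T^1/K\cong H^2_E(\Omega^2(\log E)(-E))\cong H^1(\Omega^1(\log E))^\vee.
\end{equation}
\end{say}

\begin{say}\label{equi}
Consider a deformation of $(X,P)$ with a section, over a non-singular base, which admits a simultaneous log resolution of the maximal ideals along the section. We call the image of its Kodaira--Spencer map an \emph{equisingular} subspace of $T^1$. Such a subspace comes from $H^1(\T_{\tilde X}(-\log E))$. Since $\omega$ is regular on $\tilde X$, it lies in $K$.

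For any deformation over a reduced base $W$, the tangent space to $W$ at a general point $w$ maps onto an equisingular subspace at each singular point of $X_w$. To see this, resolve the ideal of the locus of singular points of the fibres, and apply generic smoothness.
\end{say}

\begin{proposition}\label{arc}
Let $\gamma:\Delta\to\Def(X,P)$ be a smoothing with Milnor fibre $M$, lying on the component $C$. Let $\tau\subseteq T^1$ be the limit of the tangent spaces $T_{\gamma(t)}C$ as $t\to0$. Then $K\subseteq\tau$, with equality if and only if $b_3(M)=0$.
\end{proposition}

\begin{proof}
Let $\X\to\Delta$ be the family, and put
\[
\mathcal T=T^1(\X/\Delta)=H^1(\X\setminus\{P\},\Omega^2_{\X/\Delta}).
\]
Then $\mathcal T/t\mathcal T$ injects into $T^1$. By versality, its image consists of the values at $t=0$ of the derivations $\O_{\Def(X,P)}\to\O_\Delta$ along $\gamma$. These derivations form the kernel of a Jacobian matrix, hence a subbundle of $T^1\otimes\O_\Delta$. Its fibre at $t\ne0$ is $T_{\gamma(t)}C$, as $\Def(X,P)$ is non-singular there. Thus $\mathcal T/t\mathcal T=\tau$.

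A base change affects neither $\tau$ nor $M$. So we may assume that there is a semistable model $\tilde\X\to\X$, an isomorphism away from $P$, with central fibre $\tilde\X_0=\tilde X\cup G$ and $G$ compact. Put $E=\tilde X\cap G$ and $\Lambda^p=\Omega^p_{\tilde\X/\Delta}(\log\tilde\X_0)$. We have exact sequences
\[
0\to\Omega^p_{\tilde X}(\log E)(-E)\to\Lambda^p|_{\tilde\X_0}\to\Lambda^p|_G\to0,
\]
and $H^q(\Lambda^p|_G)=\Gr_F^pH^{p+q}(M)$ by \cite{S2}. Since $H^4(M)=0$, \ref{K} and Nakayama's lemma give $H^2(\Lambda^2)=H^3(\Lambda^1)=0$, and then
\begin{equation}\label{gr1}
H^2(\Lambda^1)/tH^2(\Lambda^1)\cong\Gr^1_FH^3(M).
\end{equation}
In particular $H^1(\Lambda^2)\to H^1(\Lambda^2|_{\tilde\X_0})$ is surjective. If $\tau'$ is the image of these groups in $T^1$, then $K\subseteq\tau'\subseteq\tau$.

The cokernel of $H^1(\Lambda^2)\to\mathcal T$ is $H^2_G(\Lambda^2)$, which is dual to $H^2(\Lambda^1)$ because $\Lambda^3\cong\omega_{\tilde\X}$. By \eqref{gr1} and Nakayama's lemma, $\tau'=\tau$ if and only if $\Gr^1_FH^3(M)=0$. Next, $H^1(\Lambda^2|_{\tilde\X_0})$ surjects onto $\Gr_F^2H^3(M)$. So by \eqref{link}, $\tau'/K$ is the image of $H^3(M)\to H^3(L)$.

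If $b_3(M)=0$, it follows that $K=\tau$. Conversely, suppose $K=\tau$. Then $\Gr_F^1H^3(M)=0$, and $H^3_c(M)\to H^3(M)$ is surjective, hence bijective. Also $\Gr^0_FH^3(M)=H^3(\O_G)=0$, as $\X$ has a rational singularity. By Poincar\'e duality $\Gr_F^2$ and $\Gr_F^3$ vanish too.
\end{proof}

\begin{definition}
A smoothing component $C$ of $\Def(X,P)$ is a \emph{phantom} if its Milnor fibre has $b_3=0$.
\end{definition}

Thus every smoothing component has dimension at least $\dim K$, and the phantoms are those of dimension exactly $\dim K$. The next lemma is essentially the rigidity theorem of \cite{NS,Na}.

\begin{lemma}\label{unobs}
If $\Def(X,P)$ is non-singular, it is not a phantom.
\end{lemma}

\begin{proof}
Otherwise $T^1=K$, so $H^1(\Omega^1(\log E))=0$ by \eqref{quot}. The composite of the surjection \eqref{dsurj} with the injection in \eqref{link} factors through this group. Hence $T^1=K=0$, and there is no smoothing.
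\end{proof}

\section{The discriminant of a phantom}\label{sec2}

\begin{theorem}\label{purity}
A singularity $(X,P)$ has no deformation over $(\CC^2,0)$ whose only singular fibre is the central one.
\end{theorem}

We use the following part of \cite[Thm.~1.1]{Mc}. Let $(A,0)$ be an isolated canonical Gorenstein singularity of dimension $n$ whose link has $b_1=0$. For a closed Reeb orbit of a contact form on the link, let
\[
\mathrm{lSFT}=\mathrm{CZ}-\tfrac12\dim\ker(\text{linearized return map}-\mathrm{id})+n-3,
\]
where $\mathrm{CZ}$ is the Conley--Zehnder index. If some form defining the natural contact structure has $\mathrm{lSFT}\ge j$ on all closed orbits, then the minimal discrepancy satisfies $2\md(A,0)\ge j$.

\begin{proof}
A terminal $(X,P)$ is a hypersurface, so its discriminant is a Cartier divisor and the claim is clear. Assume then that there is a crepant divisor $E_0\subseteq\tilde X$, and that such a deformation exists. Embed it in $\CC^e\times\CC^2$, with coordinates $x$ on $\CC^e$ and $P=0$. For an integer $N>0$ and a small $\delta\neq0$, define discs in $\CC^2$ by
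\[
j_s(t)=(t^N,s\delta)\quad(0\le s\le1),\qquad j_s(t)=((2-s)t^N,\delta)\quad(1\le s\le2).
\]
Let $\X_s\subseteq\CC^e\times\CC$ be the pull-back of the deformation by $j_s$. The fourfold $\X_0$ has an isolated rational Gorenstein singularity, so its link has $b_1=0$. The fourfold $\X_2$ is the product of a Milnor fibre $M$ and a disc.

\emph{Step 1: $\md(\X_0,0)\le1$ for $N\gg0$.} Take coordinates $y_1,y_2,y_3$ on $\tilde X$ at a general point of $E_0=\{y_1=0\}$. The map
\[
(y_1,y_2,y_3,y_4)\mapsto(x(y_1,y_2,y_3),\,t=y_1y_4)\in X\times\CC
\]
pulls $\omega\wedge dt$ back to a form vanishing to order one along $y_1=0$. It satisfies the equations of $\X_0$ modulo $y_1^N$. The ideal of the non-smooth locus pulls back to an ideal containing a power of $y_1$ independent of $N$. By Newton's lemma \cite{El}, for large $N$ we can correct $x$ by terms of high order in $y_1$ to obtain a map to $\X_0$. A generator of $\omega_{\X_0}$ still vanishes to order one along $y_1=0$, and this divisor maps to $0$. Lifting the map to a log resolution of $\X_0$ at a general point of the divisor gives $\md(\X_0,0)\le1$. Fix such an $N$.

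\emph{Step 2: the link of $\X_0$.} Choose $0<\eta\ll\epsilon\ll1$ and $\delta$ so that all fibres in question are transverse to the spheres $|x|^2=r$ for $\epsilon/2\le r\le\epsilon$. The function
\[
\rho=e^{\nu(|x|^2-\epsilon)}+e^{\nu(|t|^2-\eta)}
\]
is strictly plurisubharmonic. For $\nu\gg0$ the hypersurface $\rho=1$ meets each $\X_s$ transversally at smooth points. Indeed, where $|x|^2\ge\epsilon/2$, the derivative of $\rho$ along the fibres of $t$ is non-zero. Elsewhere on the hypersurface the first summand of $\rho$ is negligible and $|t|^2\ge\eta/2$. On this compact region $t$ is a submersion, uniformly in $s$. By Gray's theorem, the strictly pseudoconvex hypersurfaces $\X_s\cap\{\rho=1\}$ are all contactomorphic.

By the curve selection lemma, no combination of $d|x|^2$ and $d|t|^2$ with positive coefficients vanishes on $\X_0\setminus\{0\}$ near $0$. Interpolating between $\rho$ and $|x|^2+|t|^2$, we see that the hypersurface for $s=0$ is contactomorphic to the link of $\X_0$.

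For $s=2$, deform the second summand of $\rho$ linearly to $|t|^2+e^{-\nu\eta}$ and perturb the first. This identifies the link with
\[
\{h+|t|^2=1\}\subseteq M\times\CC,
\]
where $h$ is a strictly plurisubharmonic Morse function, $1$ is a regular value of $h$, and $\{h\le1\}$ is compact.

\emph{Step 3: Reeb orbits.} This is the usual computation for a subcritical boundary; compare \cite{Ya}. The forms $-d^ch-\kappa^{-1}d^c|t|^2$, $\kappa\ge1$, all have the same Liouville vector field, and it is transverse to our hypersurface. So they restrict to contact forms defining isomorphic contact structures. Their Reeb orbits are the orbits of the Hamiltonian $h+|t|^2$. Its flow is the product of the flow of $h$, which is independent of $\kappa$, and a rotation of $\CC$ with speed proportional to $\kappa$. We compute indices using the trivialization $\omega_M\wedge dt$ of the canonical bundle.

An orbit of Hamiltonian period $p$ has $\mathrm{lSFT}\ge c_1\kappa p-c_2(p+1)$, with constants $c_i>0$ independent of $\kappa$. Choose $p_0>0$ so that neither the flow of $h$ on $\{h\le1\}$, nor its linearization at a critical point, has a non-constant closed orbit of period $\le p_0$. For large $\kappa$, all orbits with $p\ge p_0$ have $\mathrm{lSFT}\ge3$.

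An orbit with $p<p_0$ stays at a critical point of $h$, of Morse index $i\le3$, and goes $j\ge1$ times around a circle in $\CC$. It is non-degenerate, with $\mathrm{CZ}=2j+3-i\ge2$. So it too has $\mathrm{lSFT}\ge3$. McLean's theorem now gives $\md(\X_0,0)\ge3/2$, contradicting Step 1.
\end{proof}

\begin{corollary}\label{codim}
Suppose $(X,P)$ has a phantom component. Then there is a singular point of an arbitrarily small deformation of $X$ which has a phantom component, and whose space $K$ contains an equisingular subspace of codimension at most one.
\end{corollary}

\begin{proof}
Let $C\subseteq T^1$ be a phantom, and let $\Sigma\subseteq C$ be the locus of singular fibres. By Proposition \ref{arc} and curve selection, the tangent spaces of $C\setminus\Sigma$ converge to $K$ at the origin. In particular the tangent cone of $C$ lies in $K$. Hence a linear projection $C\to K$ is finite, and it is \'etale outside $\Sigma$.

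Suppose $\Sigma$ had codimension at least two. The complement of its image in a small ball of $K$ would be simply connected, so the projection would have degree one and a holomorphic inverse $K\to C$. Restricting the inverse to a general plane would contradict Theorem \ref{purity}. So $\Sigma$ has a component $\Sigma_1$ of codimension one.

Let $c\in\Sigma_1$ be general, and let $Q_i$ be the singular points of $X_c$. By openness of versality, $\Def(X,P)$ is smooth over $\prod\Def(X_c,Q_i)$ near $c$. A branch of $C$ at $c$ is therefore the inverse image of a product of smoothing components $C_i$. The Milnor fibre $M_i$ of $C_i$ is a Runge domain in the Milnor fibre $M$ of $C$, so $H_3(M_i)\to H_3(M)$ is injective \cite{AN}. Thus each $C_i$ is a phantom.

It follows that the inverse image of $\bigoplus K_{Q_i}$ in $T_c\Def(X,P)$ has dimension $\dim C$. By \ref{equi} it contains $T_c\Sigma_1$, necessarily as a hyperplane. The image of $T_c\Sigma_1$ in $K_{Q_1}$ is the subspace required.
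\end{proof}

\section{Hyperplane sections}\label{sec3}

In this section $(X,P)$ is a singularity with a smoothing $t:\X\to\Delta$ such that $b_3(M)=0$, and with an equisingular subspace $K'\subseteq K$ of codimension at most one. Put $\alpha=\alpha(X,P)$.

\begin{say}\label{section}
Let $\ell$ be a general linear form and $S=\{\ell=0\}\subseteq X$. By Lemma \ref{unobs}, $X$ is not a hypersurface. So $S$ is a Gorenstein surface singularity with $p_g=1$ \cite{Re}.

Let $\tilde X$ be the log resolution of the maximal ideal $\m$ which comes with $K'$. On it write
\[
Z=\operatorname{div}(\ell)=H+\sum m_iE_i,\qquad \operatorname{div}(\omega)=\sum(a_i-1)E_i,\qquad B=E+H.
\]
Then $B$ has simple normal crossings and $\alpha=\min(1,\min_i a_i/m_i)$. The strict transform $H$ extends over the equisingular family, so $K'$ comes from $H^1(\T_{\tilde X}(-\log B))$. Put
\[
\Omega^p_\ell=\Omega^p_{\tilde X}(\log B)\big/\,d\log\ell\wedge\Omega^{p-1}_{\tilde X}(\log B),\qquad
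\shC_\lambda=\Omega^\bullet_\ell(-\lceil\lambda Z\rceil)\quad(0<\lambda\le1).
\]
\end{say}

\begin{say}\label{mhs}
Let $S_\infty$ be the Milnor fibre of $\ell$ on $X$. Let $T$ be its monodromy and $N$ the logarithm of the unipotent part. We write $z$ for the value of $\ell$. Decompose $H^2(S_\infty,\CC)=\bigoplus_{0<\lambda\le1}H_\lambda$ into generalized eigenspaces, indexed so that
\[
z^\lambda\exp(-N\log z/2\pi i)\,v,\qquad v\in H_\lambda,
\]
is a single-valued section of the cohomology bundle. We need the following from \cite{S1,S2,S4}.
\begin{itemize}
\item[(a)] For $\lambda<1$ and small $\epsilon>0$ we have $H_\lambda=\HH^2(\shC_\lambda/\shC_{\lambda+\epsilon})$. The filtration $F$ by form degree gives the Hodge filtration, and its spectral sequence degenerates. An element of $\HH^2(\shC_\lambda)$ with image $v\in H_\lambda$ defines a section of the cohomology bundle which equals the one displayed, up to terms of higher order in $z$.
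\item[(b)] $\dim F^2H^2(S_\infty)=p_g(S)=1$.
\item[(c)] $H_{\ne1}=\bigoplus_{\lambda<1}H_\lambda$ is a polarized limit mixed Hodge structure of weight two. In particular $\Gr^p_FH_\lambda$ is dual to $\Gr_F^{2-p}H_{1-\lambda}$.
\item[(d)] The logarithmic variation $H^2(S_\infty)_1\to H^2_c(S_\infty)_1(-1)$ is a morphism of mixed Hodge structures. It has the same image as the usual variation, and its composite with $H^2_c\to H^2$ is $N$.
\end{itemize}
If $\alpha<1$, the form $\omega/d\log\ell$ is a section of $\shC^2_\alpha$ but not of $\shC^2_{\alpha+\epsilon}$. So in that case $F^2$ lies in $H_\alpha$ and is spanned by the leading term of this form.
\end{say}

\begin{proposition}\label{gap}
We have $\sum_{0<\lambda<\alpha}\dim F^1H_\lambda\le1$.
\end{proposition}

\begin{proof}
First,
\[
H^q(\Omega^p(\log B)(-\lceil\lambda Z\rceil))=0\qquad\text{for }p+q>3.
\]
Indeed, let $m$ be divisible by all the $m_i$, and apply \cite{S3} to the threefold $\{w^m=\ell\}\subseteq X\times\CC$ with the divisor $w=0$, using a resolution toroidal over $(\tilde X,B)$. The sheaf of logarithmic $p$-forms vanishing on the boundary has direct image $\bigoplus_{j=1}^m\Omega^p(\log B)(-\lceil jZ/m\rceil)$ on $\tilde X$, and no higher direct images.

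Now $\Omega^2_\ell\cong\Omega^3(\log B)$, and there is an exact sequence
\begin{equation}\label{rel}
0\to\Omega^1_\ell\xrightarrow{d\log\ell\wedge}\Omega^2(\log B)\to\Omega^2_\ell\to0.
\end{equation}
Hence $H^1(\shC^2_\lambda)=H^2(\shC^1_\lambda)=0$. Put $J_\lambda=\HH^2(F^1\shC_\lambda)$. It follows that $J_\lambda$ surjects onto $H^1(\shC^1_\lambda)$, onto $H^1(\Omega^2(\log B)(-\lceil\lambda Z\rceil))$, and, for $\lambda<1$, onto $F^1H_\lambda$.

For small $\epsilon$ we have $\lceil\epsilon Z\rceil=B$. Consider the maps
\[
J_\epsilon\to H^1(\shC^1_\epsilon)\to H^1(\Omega^2(\log B)(-B))\to K.
\]
Let $g\in J_\epsilon$, and let $g_1,g_2,g_3$ be its successive images.

\emph{Claim:} if $g_3\in K'$, then $g$ lies in the image of $J_\alpha$.

Contraction with $\omega$ maps the first of the following exact sequences to the second:
\begin{gather*}
0\to\T(-\log B)\to\T(-\log E)\to\O_H(H)\to0,\\
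0\to\Omega^2(\log B)(-B)\to\Omega^2(\log E)(-E)\to\omega_H\to0.
\end{gather*}
Since $S$ is not rational, each section of $\omega_H$ is $f\omega/d\ell$ with $f\in\m$. Up to sign, this is the image of the section $f/\ell$ of $\O_H(H)$. Also $K'$ comes from $H^1(\T(-\log B))$. These two facts show that $g_2$ comes from $H^1(\T(-\log B))$.

By the formula for $\alpha$, contraction with $\omega$ takes $\T(-\log B)$ into $\Omega^2(\log B)(-\lceil\alpha Z\rceil)$. So after subtracting an element of $J_\alpha$ we may assume $g_2=0$. By \eqref{rel}, $g_1$ is then the coboundary of an element of $H^0(\shC^2_\epsilon)$. But
\[
H^0(\shC^2_\epsilon)=H^0(\O_X)\cdot\omega/d\log\ell=H^0(\shC^2_\alpha).
\]
After a second subtraction we may thus assume $g_1=0$. Then $g$ itself comes from $H^0(\shC^2_\epsilon)=H^0(\shC^2_\alpha)$, and the claim follows.

By the claim, the image of $J_\alpha$ has codimension at most one in $J_\epsilon$. Lift bases of the spaces $F^1H_\lambda$, $\lambda<\alpha$, to the groups $J_\lambda$. By \ref{mhs}(a), a non-trivial combination of these lifts defines a section of order less than $\alpha$. So it is not in the image of $J_\alpha$, and there is at most one basis element.
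\end{proof}

\begin{say}\label{V}
The map $(t,\ell):\X\to\CC^2$ is a deformation of $S$. We denote its fibres by $S_b$, where $b=(t,z)$. As $\ell$ is general, the singular fibres other than $S$ are nodal. They lie over a curve $\Gamma$ which meets $t=0$ only at the origin.

The Milnor fibre $M$ is obtained from $S_\infty$ by attaching $3$-cells along the vanishing cycles $\delta_1,\dots,\delta_k$ of $\ell|_M$. We have $\delta_i^2=-2$. Since $b_3(M)=0$, the $\delta_i$ are linearly independent. Let $V\subseteq H_2(S_\infty,\ZZ)$ be their span. The reflections in the $\delta_i$ generate the monodromy group of the family over the complement of $\Gamma$, and their product is $T$.

The periods of a nowhere vanishing relative holomorphic $2$-form are continuous at the nodal fibres. The period of the cycle vanishing at $(t,z_0)$ is a unit times $(z-z_0)^{1/2}$. Cycles orthogonal to $V$ are monodromy invariant. Their periods therefore extend holomorphically over $\Gamma$ and the origin, and in particular are bounded.
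\end{say}

\begin{lemma}\label{rank}
\begin{itemize}
\item[(i)] If $\alpha=1$, then $k\le3$, the radical $R$ of $H_2(S_\infty,\ZZ)$ lies in $V\otimes\QQ$, and $N^2=0$.
\item[(ii)] If $1/2<\alpha<1$, then $V\otimes\CC\cong H_{\ne1}$ and $V$ has signature $(2,k-2)$. The eigenvalues of $T$ on $V$ are $e^{\pm2\pi i\alpha}$, together with either nothing, or $-1$, or a pair $e^{\pm2\pi i\lambda}$ with $0<\lambda\le1-\alpha$. In particular $k\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
We use rational coefficients. Since $H_3(M,L)\cong H^3(M)=0$, the map $H_2(L)\to H_2(M)$ is injective. So $V$ is the kernel of $H_2(S_\infty)\to H_2(L)$, which is the image of the variation. The variation is bijective on $H_{\ne1}$.

Let $V_1$ be the unipotent part of $V$, and let $f=\dim F^2H_1$. By \ref{mhs}(d), $V_1$ is both a quotient of $H_1$ and a substructure of $H^2_c(S_\infty)_1(-1)$. The first description gives $\Gr_F^3V_1=0$ and $\dim\Gr_F^2V_1\le f$. The second, with Poincar\'e duality, gives $\Gr^0_FV_1=0$ and $\dim\Gr^1_FV_1\le f$. Hence $\dim V_1\le2f$.

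(i) Here $H^0(\shC^2_\lambda)$ is independent of $\lambda$, so $F^2H_{\ne1}=0$. By \ref{mhs}(c), $H_{\ne1}=F^1H_{\ne1}$, and this has dimension at most one by Proposition \ref{gap}. So $k\le3$. The classes in $R$ come from the link of $S$, on which every divisor class is torsion. They therefore vanish in $H_2(L)$, and so $R\subseteq V_1$. Finally, $S$ is simple elliptic or a cusp, so $R\ne0$. Since $R$ is the kernel of $H^2_c\to H^2$, the nilpotent map $N$ has rank at most one.

(ii) Here $f=0$, so $V_1=0$. The signature is given by \ref{mhs}(b),(c). The pieces $\Gr_F^2$ and $\Gr^0_F$ contribute the eigenvalues $e^{\pm2\pi i\alpha}$. The numbers $\dim\Gr^1_FH_\lambda$ are symmetric under $\lambda\mapsto1-\lambda$, and their sum over $\lambda<\alpha$ is at most one. As $\alpha>1/2$, this leaves only the possibilities listed.
\end{proof}

\section{Vanishing cycles of smoothings}\label{sec4}

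\begin{theorem}\label{local}
Let $(X,P)$ be a singularity with $\alpha(X,P)>3/5$. Then the Milnor fibre $M$ of every smoothing of $(X,P)$ has $b_3(M)>0$.
\end{theorem}

Suppose not. By Corollary \ref{codim} and \ref{setup}, we may assume that we are in the situation of \S\ref{sec3}, with $\alpha>3/5$. We keep the notation of that section. For the case $\alpha=1$ we first need a compactification of the surfaces $S_b$.

\begin{say}\label{compact}
Suppose $\alpha=1$. If $S$ is simple elliptic, let $\bar S$ be the projective cone and $D$ its curve at infinity. If $S$ is a cusp, let $\bar S$ be the Inoue--Hirzebruch surface with one cycle contracted to $P$, and let $D$ be the other cycle.

By \cite{Pi} and \cite[III.2]{Lo}, the family $S_b$ extends to a deformation $(\bar S_b,D_b)$ of $(\bar S,D)$, trivial near $D$ in the cusp case. The divisor $D_b$ is anticanonical, $\bar S_b$ is non-singular outside $S_b$, and $\bar S_b\setminus D_b$ retracts onto $S_b$. For $b\notin\Gamma$ the surface $\bar S_b$ is rational, and there is an exact sequence
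\[
0\to R\to H_2(S_b,\ZZ)\to D_b^\perp\to0,
\]
where $D_b^\perp\subseteq\operatorname{Pic}\bar S_b$ is the orthogonal complement of the components of $D_b$. The group $R\cong H_1(D_b,\ZZ)$ has rank two in the first case and rank one in the second.

Let $\Omega_b$ be a $2$-form with polar divisor $D_b$, holomorphic in $b$, and let $\phi=\phi_b:H_2(S_b,\ZZ)\to\CC$ be its period map. In the cusp case we normalize so that $\phi(R)=\ZZ$. The line bundle defined by $\beta\in H_2(S_b,\ZZ)$ is trivial on $D_b$ exactly when $\phi(\beta)\in\phi(R)$. This is Abel's theorem; for cycles see \cite[I.5]{Lo} and \cite[\S3]{F2}.
\end{say}

\begin{lemma}\label{root}
In the situation of \ref{compact}, if $b\notin\Gamma$ and $\beta\in H_2(S_b,\ZZ)$ has $\beta^2=-2$, then $\phi(\beta)\notin\phi(R)$.
\end{lemma}

\begin{proof}
Suppose $\phi(\beta)\in\phi(R)$. Then $\beta$ or $-\beta$ is effective, by a standard argument (compare \cite{Lo,F2}). Namely, if $h^0(\beta)=0$, then $H^0(\O_{D_b})$ injects into $H^1(\beta-D_b)$. Since $\chi(\beta-D_b)=0$, we get $h^0(-\beta)=h^2(\beta-D_b)>0$. In the simple elliptic case this is already absurd, as $D_b$ is ample.

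In the cusp case we construct a closed $2$-form which is positive on curves and vanishes on $\beta$. The surface $\bar S\setminus(D\cup\{P\})$ is a quotient of $\{y_1>0\}\subseteq\CC^2$, where $z_j=x_j+iy_j$ are the coordinates. The group is generated by a lattice of real translations and a map $(z_1,z_2)\mapsto(uz_1,u^{-1}z_2)$ with $u>1$. The function $s=y_1y_2$ tends to $+\infty$ at $P$ and to $-\infty$ at $D$. The form $\Omega_0$ is a real multiple of $dz_1\wedge dz_2$.

Choose a smooth function $g(s)$ with $g'>0$ and $s^2g'<2$, equal to $-1/s$ for $s\le-1$ and to a constant minus $1/s$ for $s\ge1$. The form
\[
\theta=dx_1\wedge dp_1+dx_2\wedge dp_2,\qquad p_1=-y_2g(s)-2/y_1,\quad p_2=y_1g(s),
\]
is closed and descends to the quotient. The symmetric part of the matrix $(\partial p_i/\partial y_j)$ is diagonal, with entries $(2-s^2g')/y_1^2$ and $y_1^2g'$. So $\theta$ is positive on complex lines.

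Normalize $d^c$ so that $dd^cf=\sum dx_j\wedge d(\partial f/\partial y_j)$ for $f=f(y_1,y_2)$, and put $\rho=-\log|s|$. Then $\theta=dd^c\rho$ for $s\le-1$, and $\theta=dd^c\rho+c\Im\Omega_0$ for $s\ge1$, with a real constant $c$. Near $P$, replace $\rho$ by the regularized maximum of $\rho$ and $\|\xi\|^2-c'$, where $\xi$ is a holomorphic embedding and $c'\gg0$. Do the same near $D$, using an embedding of the cusp obtained by contracting $D$.

This construction persists for small $b$. The potential $\rho$ extends to $\bar S_b$ and stays strictly plurisubharmonic away from $D_b$. On the region $1\le s\le2$ the second homology is spanned by $R$. So $\Im\Omega_b$ is exact there, with a primitive depending continuously on $b$. Patching primitives, we obtain a closed form $\theta_b$ on $\bar S_b$ which is close to $\theta$ for $|s|\le2$. It equals $dd^c\rho$ for $s\le-2$, and $dd^c\rho+c\Im\Omega_b$ for $s\ge2$, a region which we take to include $S_b$.

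Thus $\theta_b$ is non-negative on complex lines and positive away from $D_b$, while $\int_\beta\theta_b=c\Im\phi(\beta)=0$. So the effective divisor $\pm\beta$ is supported on $D_b$. This is impossible, since $D_b$ is negative definite and $\beta$ is a non-zero class orthogonal to its components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Case 1: $S$ is simple elliptic.} By Lemma \ref{rank}(i) we have $k=3$, and each $\delta_i$ is congruent modulo $R$ to $\pm\beta$, where $\beta=\delta_1$. The reflection in $\beta+r$, for $r\in R$, fixes $R$ and sends $\beta$ to $-\beta-2r$. The lattice $\phi_b(R)\subseteq\CC$ varies holomorphically near $b=0$. Using the Weierstrass function of the doubled lattice, put
\[
\psi(b)=\wp\big(\phi_b(\beta);\,2\phi_b(R)\big).
\]
This is a single-valued holomorphic map from a punctured neighborhood of $0\in\CC^2$ to $\PP^1$, so it is meromorphic at $0$. Let $e_1(b),\dots,e_4(b)\in\PP^1$ be the four distinct values of $\wp$ on $\phi_b(R)$. By Lemma \ref{root}, $\psi=e_j$ only on $\Gamma$.

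If $0$ is a point of indeterminacy of $\psi$, the equations $\psi=e_j$ define four curves through $0$, disjoint elsewhere and contained in $\Gamma$. Then $k\ge4$, which is false.

Otherwise $\psi$ is continuous at $0$. All continuations of $\phi_b(\beta)$ near $0$ then remain in one small disc in $\CC$. If $\pm(\beta+r)$ is a vanishing cycle, that disc contains $-\phi_b(r)$, and this determines $r$. So the $\delta_i$ agree up to sign, contradicting their independence.

\medskip
\emph{Case 2: $S$ is a cusp.} The lattice $D_b^\perp$ is hyperbolic, by the Hodge index theorem. As $\Im\phi$ vanishes on $R$, it is given by intersection with a vector $y\in D_b^\perp\otimes\RR$. Near the boundary of $S_b$, the form $\Im\Omega_b$ has a primitive bounded independently of $b$. So Stokes' theorem gives
\[
y^2=\tfrac12\int_{S_b}\Omega_b\wedge\bar\Omega_b+O(1).
\]
Since $S$ is not rational, $y^2\to\infty$ as $b\to0$, by Fatou's lemma.

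Along $t=0$ we can say more. The map $H\to S$ resolves a cusp, so two components $E_i$ with $a_i=m_i$ meet at a point of $H$. Integrating near this triple point gives $y^2\ge c(\log|z|)^2$ with $c>0$. On the other hand, $z\Omega_b$ is a section of $\shC^2_1$ and $N^2=0$, so $y=O(|\log|z||)$ on sectors.

Let $\bar V$ be the span of the image of $V$ in $D_b^\perp\otimes\RR$. It has dimension at most two, and by \ref{V}, $y$ is at bounded distance from it. If $\bar V$ were negative semi-definite, we would have $y^2\le O(|\log|z||)$ along $t=0$. So $\bar V$ is a hyperbolic plane, and $k=3$. Replace $y$ by its projection to $\bar V$; still $y^2\to\infty$.

The monodromy group acts on $\bar V$ as an infinite dihedral group. Let $\beta_1,\beta_2$ be the roots defining a chamber $\{v\cdot\beta_1\ge0,\ v\cdot\beta_2\ge0\}$ in the positive cone containing $y$. Then $n=\beta_1\cdot\beta_2\ge3$. Each $\beta_j$ is conjugate to some $\pm\delta_i$, because the reflections in the $\delta_i$ generate the group.

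At each $b$, choose the marking so that $y$ lies in this chamber, and put $q_j=y\cdot\beta_j\ge0$. These are continuous functions of $b\ne0$, and $q_1+q_2\to\infty$ as $b\to0$. Where $q_2>0$, the marking of $\bar V$ is unique up to the reflection in $\beta_1$. So the functions
\[
\psi_1=\cos2\pi\phi(\beta_1)-1,\qquad\chi=\exp2\pi i\,\phi(2\beta_2+n\beta_1)
\]
are single-valued and holomorphic there. Likewise $\psi_2=\cos2\pi\phi(\beta_2)-1$ is holomorphic where $q_1>0$.

Fix a small $\eta>0$ and $0<|t|\ll\eta$, and work on the disc $|z|\le\eta$. By Lemma \ref{root} and \ref{V}, the zeros of $\psi_j$ are simple, and they are the critical values whose vanishing cycle is conjugate to $\pm\beta_j$. So $\psi_1$ and $\psi_2$ have three zeros in all, and each has at least one.

The product $T$ of three reflections acts on $\bar V$ as a reflection, say in a conjugate of $\beta_2$. Along $t=0$ the period of a $T$-anti-invariant cycle tends to zero. Hence $q_2\to0$ there, and $\psi_2(0,z)$ is bounded near $z=0$. It follows that $q_1\gg q_2$ on the circle $|z|=\eta$, and that $\psi_2$ has non-negative winding number on this circle.

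Let $W$ be the part of the disc where $q_1-q_2\le c_0$, for a regular value $c_0$ near $0$. It lies in the interior, and contains all the zeros of $\psi_1$ and none of $\psi_2$. Let $m\ge1$ be the number of the former. Along each component of $\partial W$ the vector $y$ stays inside a chamber, so the monodromy on $\bar V$ is trivial. Taking determinants, we see that $m$ is even.

Both $q_j$ are large on $\partial W$. So $\psi_j$ has the same winding number there as $\exp(-2\pi i\phi(\beta_j))$. The winding number of $\psi_1$ is $m$, and that of the nowhere zero function $\chi$ is $0$. Hence that of $\psi_2$ is $-nm/2$. Therefore $\psi_2$ has at least $nm/2\ge3$ zeros outside $W$. This gives at least five zeros in all, a contradiction.

\medskip
\emph{Case 3: $3/5<\alpha<1$.} We use Lemma \ref{rank}(ii). Let $A$ be the unipotent upper triangular matrix with $A+A^t=-(\delta_i\cdot\delta_j)$. By the Picard--Lefschetz formula, the characteristic polynomial of $T$ on $V$ is $\Pi(x)=\det(xA+A^t)$. It is a product of cyclotomic polynomials $\Phi_j$. We cannot have $k=2$, since $V$ would then be positive definite.

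Suppose $k=3$. Then $\Pi=(x+1)\Phi_j$ with $j\in\{3,4,6\}$. If $p,q,r$ are the entries of $A$ above the diagonal, then $\Pi(1)=8-2\mu$, where
\[
\mu=p^2+q^2+r^2-pqr.
\]
So $1\le\mu\le3$. We apply Markov's descent. Replacing $r$ by $pq-r$, permuting the entries, and changing two signs all preserve $\mu$ and the signature $(1,2)$ of $A+A^t$. Use these moves to minimize $|p|+|q|+|r|$.

An entry of absolute value at most $1$ would give a positive definite plane. An entry $p=\pm2$ would give $\mu=4+(q\mp r)^2\ge4$. So we may assume $3\le p\le q\le r\le pq/2$. In this range $\mu$ decreases with $r$, whence $\mu\le p^2+2q^2-pq^2\le0$, a contradiction.

So $k=4$. Then $\Pi(\pm1)\ne0$, and $\Pi(-1)=\det(A^t-A)$ is a square. This leaves
\[
\Pi=\Phi_3^2,\quad\Phi_4^2,\quad\Phi_6^2,\quad\Phi_{12},\quad\Phi_5.
\]
For $\Phi_5$, the inequality $\lambda\le1-\alpha$ forces $\alpha=3/5$, which we have excluded. In the other cases the discriminant $\Pi(1)$ of $V$ is $9$, $4$ or $1$. Thus $V\otimes\QQ$ has square discriminant, and is isotropic over $\RR$ and at all primes but at most one. By the product formula it is a sum of two hyperbolic planes. So we may identify it with $\QQ^2\otimes\QQ^2$, carrying the product of the two symplectic forms.

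Let $\omega_b$ be the quotient by $d\ell$ of a generator of $\omega_{\X/\Delta}$ extending $\omega$, restricted to $S_b$. Let $v(b)\in V\otimes\CC$ be the projection of its class. As $S$ is minimally elliptic and not log canonical, its link is a rational homology sphere \cite{La}. So $\omega_b$ has a bounded primitive near the boundary of $S_b$. By Stokes' theorem and \ref{V},
\[
v^2=O(1),\qquad v\cdot\bar v=\int_{S_b}\omega_b\wedge\bar\omega_b+O(1)\longrightarrow\infty\quad\text{as }b\to0.
\]
Hence $v(b)$ lies in one component $\mathcal P$ of the set of vectors whose real and imaginary parts span a positive definite plane.

Projecting $v\in\mathcal P$ to the isotropic line which defines the same oriented plane gives an equivariant retraction of $\mathcal P$ onto its isotropic vectors. These can be written $c\,(\tau_1,1)\otimes(\tau_2,1)$ with $\Im\tau_j>0$. On them consider the function $c^{-12}\Delta_{12}(\tau_1)\Delta_{12}(\tau_2)$, where $\Delta_{12}$ is the modular discriminant. It is holomorphic, nowhere zero, invariant under $SL_2(\ZZ)\times SL_2(\ZZ)$, and $O((v\cdot\bar v)^{-6})$.

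A subgroup of finite index in the monodromy group acts through $SL_2(\ZZ)\times SL_2(\ZZ)$. Multiply the finitely many translates of our function by the monodromy group, and compose with the retraction. This gives a continuous monodromy invariant function $\Psi:\mathcal P\to\CC^*$. Then $\Psi(v(b))$ is continuous and nowhere zero on a punctured ball in $\CC^2$, which is simply connected. So its winding number on the circle $t=0$, $|z|=\eta$ is zero.

But along $t=0$, by \ref{mhs},
\[
v=z^{\alpha-1}\exp(-N\log z/2\pi i)\,v_0+O(|z|^{\alpha-1+\epsilon}),
\]
where $v_0$ spans $F^2$. The leading term $v_1(z)$ spans the $(2,0)$-part of a polarized nilpotent orbit. So it is isotropic, and $v_1\cdot\bar v_1\ge c|z|^{2\alpha-2}$ for small $z$, with $c>0$. The segment from $v$ to $v_1$ therefore stays in $\mathcal P$, and $\Psi(v)$ and $\Psi(v_1)$ have the same winding number. Now $\Psi(v_1(z))$ is holomorphic and tends to zero with $z$, so this number is positive. This last contradiction completes the proof.
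\end{proof}

\section{Calabi-Yaus with obstructed singularities}\label{sec5}

Following \cite[Def.~4.2]{Gr}, a singularity $(X,P)$ which is not a complete intersection is \emph{good} if it satisfies three conditions. Its blow-up $X'$ has isolated singularities and irreducible exceptional divisor. The space $\Def(X')$ is non-singular and immerses into $\Def(X,P)$. The image of this immersion lies in a smoothing component.

\begin{theorem}\label{main}
Let $X$ be a $\QQ$-factorial Calabi-Yau threefold with isolated singularities. Suppose that each $P\in\Sing(X)$ satisfies one of the following:
\begin{enumerate}
\item $\alpha(X,P)>3/5$;
\item $\Def(X,P)$ is non-singular;
\item $(X,P)$ is good.
\end{enumerate}
Then $X$ is smoothable if and only if every germ $(X,P)$ is smoothable.
\end{theorem}

The passage from local to global needs none of the three conditions.

\begin{proposition}\label{global}
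Let $X$ be a $\QQ$-factorial Calabi-Yau threefold whose singularities are isolated and smoothable. Then $X$ has arbitrarily small deformations $Y$ such that every singular point of $Y$ is smoothable, and all its smoothing components are phantoms.
\end{proposition}

\begin{proof}
Let $W\subseteq\Def(X)$ be the locus over which all singular points are smoothable. By openness of versality it is the inverse image of a union of components of $\prod\Def(X,P)$. So it is an analytic set containing $0$, and we give it the reduced structure. Let $Y$ be the fibre over a general point $w$ of a component of $W$. It is a Calabi-Yau threefold, it is $\QQ$-factorial by \cite[12.1.10]{KM}, and $\Def(Y)$ is the germ of $\Def(X)$ at $w$.

Let $T^1_{\loc}$ and $K$ be the sums of the spaces $T^1$ and $K$ over the singular points $Q$ of $Y$. Let $r$ and $s$ be the dimensions of the kernel and cokernel of $T^1(Y)\to T^1_{\loc}$.

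We first check that $T^1(Y)\to T^1_{\loc}/K$ is surjective, as in \cite{NS} and \cite[Lem.~4.5]{Gr}. Let $\pi:(\tilde Y,E)\to Y$ be a resolution as in \ref{K}. By \eqref{quot} and the local cohomology sequence, it is enough to show that
\[
H^2_E(\Omega^2(\log E)(-E))\to H^2(\tilde Y,\Omega^2(\log E)(-E))
\]
is zero. The dual map is $H^1(\tilde Y,\Omega^1(\log E))\to H^0(R^1\pi_*\Omega^1(\log E))$. As the singularities are isolated, $H^2(\tilde Y)\to H^2(\tilde Y\setminus E)$ is surjective \cite{S2}. Also $H^2(\O_{\tilde Y})=0$. So the source of the dual map is spanned by classes of divisors. By $\QQ$-factoriality, these are combinations of exceptional divisors and pull-backs of Cartier divisors, and both kinds map to zero.

Consequently the inverse image of $K$ in $T^1(Y)$ has dimension $\dim K+r-s$. By \ref{equi} it contains $T_wW$, so
\[
\dim_wW\le\dim K+r-s.
\]

Now choose any smoothing component $C_Q$ at each $Q$. By \cite[Thms.~1.9 and 2.2]{Gr}, which hold for any Calabi-Yau threefold with isolated singularities, the formal germ $\Def(Y)$ is cut out set-theoretically by $s$ equations in $\prod\Def(Y,Q)\times\CC^r$. The inverse image of $\prod C_Q$ in $\Def(Y)$ lies in $W$. Therefore
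\[
\dim_wW\ge\sum\dim C_Q+r-s.
\]
So $\sum\dim C_Q\le\sum\dim K_Q$. By Proposition \ref{arc}, every $C_Q$ is a phantom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is clear. For sufficiency, take $Y$ as in Proposition \ref{global}. It is enough to show that $Y$ is non-singular. Suppose it has a singular point $Q$, lying near $P\in\Sing(X)$.

In case (1) we have $\alpha(Y,Q)>3/5$, contradicting Theorem \ref{local}. In case (2), $\Def(Y,Q)$ is non-singular by openness of versality, contradicting Lemma \ref{unobs}.

In case (3), let $\mathcal D\subseteq\Def(X,P)$ be the image of $\Def(X')$. It is precisely the locus of fibres having a singular point which is not a hypersurface. One inclusion is \cite[Lem.~4.6]{Gr}. The other holds because the exceptional divisor deforms with $X'$, remaining anti-ample and of degree at least five.

By Lemma \ref{unobs}, $Q$ is not a hypersurface point. So the point of $\Def(X,P)$ defined by $Y$ lies on $\mathcal D$, and near it $\mathcal D$ is the inverse image of the corresponding locus $\mathcal D_Q\subseteq\Def(Y,Q)$. Thus $\mathcal D_Q$ is non-singular, and it is strictly contained in a smoothing component $C_Q$.

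Let $Y'$ be the deformation of $X'$ lying over $(Y,Q)$. It has isolated singularities and trivial canonical bundle. By openness of versality for $X'$, the tangent space to $\mathcal D_Q$ contains the image of $T^1(Y')=H^1(Y'_{\mathrm{reg}},\Omega^2)$. This image contains $K_Q$, as one sees by pushing forward from a resolution of $Y'$. Hence $\dim C_Q>\dim K_Q$, and $C_Q$ is not a phantom, a contradiction.
\end{proof}

\begin{example}\label{example}
Let $(X,P)$ be the Gorenstein toric singularity given by the hexagon with edge vectors $\pm(2,-1)$, $\pm(1,1)$, $\pm(-1,2)$. The hexagon is a Minkowski sum of three segments, and also of two triangles. By \cite{Al}, $\Def(X,P)$ has a smoothing component, and a second component whose general fibre has two rigid points $\frac13(1,1,1)$. The toric boundary is a Cartier divisor, so $\alpha=1$.

For a general linear form $\ell$ and any $m\ge1$, put
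\[
X_m=\{w^m=\ell\}\subseteq X\times\CC.
\]
This is an isolated singularity whose section $w=0$ is log canonical. So it is rational and Gorenstein, with $\alpha=1$. It deforms to $m$ copies of $X$, and therefore has both smoothing components and components containing no smoothing. Theorem \ref{main} shows that every $\QQ$-factorial Calabi-Yau threefold whose singularities are among the $X_m$ is smoothable.
\end{example}

\begin{remark}\label{left}
Singularities of multiplicity at most five are complete intersections or Pfaffian, and so are unobstructed. Thus for an arbitrary $X$ as in Question \ref{question}, each singular point of the threefold $Y$ of Proposition \ref{global} has multiplicity at least six, has $\alpha\le3/5$, and has only phantom smoothing components. A positive answer to Question \ref{question} would follow if phantoms did not exist.

Corollary \ref{codim} and Proposition \ref{gap} hold for every $\alpha$. Our argument stops at two places. For $\alpha=3/5$ we have not excluded the polynomial $\Phi_5$, and for $\alpha\le1/2$ Proposition \ref{gap} no longer bounds $k$.
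\end{remark}

\end{document}
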